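\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\SH}{\operatorname{SH}}
\newcommand{\FH}{\operatorname{FH}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{question}[proposition]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Periodic orbits in sub-Finsler Geometry]{Periodic billiard orbits and Floer homology in sub-Finsler Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

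\begin{abstract}
We prove that sub-Finsler billiards have periodic orbits. In a reversible sub-Finsler manifold of dimension $n$ and arbitrary step, almost every compact smooth table has a periodic trajectory made of normal geodesics, with at most $2n$ reflections and with length at most $4(n+1)$ times the inradius. The same holds for every table if the distribution has step two or is generic of rank at least three, and for every star-shaped table in a Carnot group. No convexity of the table is assumed.

We then construct filtered Floer homology for positive homogeneous Hamiltonians that are invariant under the annihilator of a distribution. For contact and, more generally, fat distributions, it is generated by the periodic orbits of the non-compact energy level. This answers a question of Dahinden and del Pino for these distributions, and it proves the Weinstein conjecture for such levels. An example shows that the periodic orbits no longer account for this homology in step three.
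\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $M$ be a connected manifold of dimension $n$ and $\xi\subset TM$ a distribution. We write $\xi^k_q\subset T_qM$ for the span at $q$ of the brackets of at most $k$ sections of $\xi$. Throughout, $\xi$ is \textbf{bracket-generating}: $\xi^k=TM$ for some $k$, the least of which is the \textbf{step}. A \textbf{sub-Finsler norm} is a possibly non-reversible norm $f$ on $\xi$ such that, off the zero section, $f^2$ is smooth with positive definite fibrewise Hessian. Its \textbf{normal geodesics} are the projections of the orbits of
\[ H(\lambda):=\tfrac12\max\{\lambda(v)\mid v\in\xi,\ f(v)\le1\}^2 \]
on the level $\{H=1/2\}\subset T^*M$.

Dahinden and del Pino \cite{DP} introduced billiards in this setting and found periodic orbits in several explicit tables of the Heisenberg group. They also asked whether Floer theory can be developed for Hamiltonians which, like $H$, are invariant under translation along $\Ann(\xi)$. Both problems meet the same obstacle. The energy level is not compact, so the orbits of an approximating problem may escape to infinite momentum. What remains of them after rescaling is a \textbf{singular lift}, that is, a cotangent lift of a horizontal curve lying in $\Ann(\xi)$; see Section \ref{sec:momenta}. A singular lift is \textbf{Goh} if it is nowhere zero and annihilates $\xi^2$. In this paper we control this escape.

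A \textbf{table} is a compact domain $U\subset M$ with non-empty smooth boundary. Replacing $M$ by a neighbourhood of $U$, we write $U=\{G\le0\}$, where $0$ is a regular value of $G$ and $U_s:=\{G\le s\}$ is compact for small $s$. A point $q\in\partial U$ is \textbf{singular} if $\xi_q\subset T_q\partial U$. The \textbf{inradius} $r(U)$ is the largest distance from a point of $U$ to $\partial U$, measured with the symmetrised norm $(f(v)+f(-v))/2$.

\begin{definition}\label{def:trajectory}
A \textbf{normal trajectory} is a curve $\gamma$ in $U$ with a lift $\lambda$ that follows the flow of $H$ on $\{H=1/2\}$, except at a discrete set of times. At these times, called \textbf{contacts}, we have $\gamma(t)\in\partial U$ and
\begin{equation}\label{eq:jump}
\lambda(t^+)=\lambda(t^-)-m\,dG,\qquad m>0.
\end{equation}
The number $m$ is the \textbf{impulse}.

A normal trajectory over $[0,T]$ is a \textbf{normal chord} if $0$ and $T$ are contacts too, with the convention $\lambda(0^-)=0=\lambda(T^+)$. A \textbf{singular chord} is a non-constant horizontal curve defined in the same way, except that $\lambda$ is a Goh lift between consecutive contacts.
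\end{definition}

If $f$ is reversible, a normal chord followed by its reversal $(\gamma(T-t),-\lambda(T-t))$ is a periodic normal trajectory.

\begin{remark}
Normal trajectories are billiard trajectories in the sense of \cite{DP}. At a regular point of $\partial U$, a contact is a \textbf{non-degenerate reflection}: both arcs are transverse to $\partial U$, and the ingoing momentum determines the outgoing one. At a singular point, Equation \eqref{eq:jump} changes the momentum and preserves the velocity. \hfill$\triangle$
\end{remark}

\subsection{Results and structure}

Our first theorem applies to every table.

\begin{theorem}\label{thm:A}
Let $U$ be a table in $(M,\xi,f)$.
\begin{enumerate}
\item Suppose that $f$ is reversible and that $U$ contains no singular chord. Then $U$ contains a normal chord with at most $n+1$ contacts and length at most $2(n+1)r(U)$. Hence it has a periodic normal trajectory with at most $2n$ reflections and length at most $4(n+1)r(U)$.
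\item There are no singular chords in each of the following cases:
\begin{enumerate}
\item $\xi^2_q\not\subset T_q\partial U$ for all $q\in\partial U$. This holds in step two.
\item No non-constant horizontal curve has a Goh lift. This holds for an open and dense set of distributions of each rank $\ge3$ \cite{CJT}.
\item Some vector field near $U$, whose flow preserves $\xi$, points strictly outwards at all singular points of $\partial U$.
\end{enumerate}
\item Suppose that $\xi$ has step two and let $f$ be arbitrary. Then $U$ has a periodic normal trajectory with at most $n+1$ reflections (possibly none) and length at most $2(n+1)r(U)$.
\end{enumerate}
\end{theorem}

The second theorem makes no assumption on singular curves. Let $\Phi$ be a finite-dimensional space of smooth functions that contains the constants, and in which $1$-jets can be prescribed at any $n+1$ distinct points near $U$. One may take the polynomials of degree at most $2n+1$ in the coordinates of an embedding.

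\begin{theorem}\label{thm:B}
Let $f$ be reversible and let $\xi$ have any rank and step. For almost every small $s$, the table $U_s$ has a periodic normal trajectory with the bounds of Theorem \ref{thm:A}(1). For almost every small $\varphi\in\Phi$, the table $\{G+\varphi\le0\}$ has such a trajectory all of whose reflections are non-degenerate.
\end{theorem}

For the last result, $M$ is closed. A \textbf{homogeneous $\xi$-Hamiltonian} is a function $H:T^*M\to\RR$ that is invariant under $\Ann(\xi)$, positively homogeneous of degree two, and smooth and positive off $\Ann(\xi)$. It need not be convex. Thus $S:=\{H=1/2\}$ is the preimage of an arbitrary fibrewise star-shaped hypersurface of $\xi^*$. Recall that $\xi$ is \textbf{fat} if the form $(X,Y)\mapsto\lambda([X,Y])$ on $\xi$ is non-degenerate for each non-zero $\lambda\in\Ann(\xi)$. Contact structures are fat. We denote by $\Lambda_\alpha M$ the space of loops in a free homotopy class $\alpha$. Homology has coefficients in $\ZZ_2$.

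\begin{theorem}\label{thm:C}
Every homogeneous $\xi$-Hamiltonian has filtered Floer homology groups $\FH^{<T}(H,\alpha)$, $T>0$, with the following properties.
\begin{enumerate}
\item Their direct limit is $H_*(\Lambda_\alpha M)$, and each non-zero class $\sigma$ in it has a finite spectral number $c(\sigma,H)$.
\item Suppose that $\xi$ is fat, or that no horizontal loop in $\alpha$ has a non-zero periodic singular lift. Then the periodic orbits of $S$ in $\alpha$ of period at most $T$ form a compact set, and every positive spectral number is one of the periods. If $T$ is not a period, $\FH^{<T}(H,\alpha)$ is the filtered symplectic homology of a compact domain whose closed characteristics in $\alpha$ of period at most $T$ are exactly those of $S$.
\item If $\xi$ is fat, $S$ has a periodic orbit. It has one in every non-trivial class $\alpha$.
\end{enumerate}
\end{theorem}

Proposition \ref{prop:Martinet} shows that the hypothesis in (2) cannot be dropped, even for sub-Riemannian metrics.

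For Euclidean domains, periodic trajectories with at most $n+1$ reflections go back to Benci and Giannoni \cite{BG}; see also \cite{AM}. We use their penalisation of the wall and their count of reflections by the Morse index. The relative homology class, the use of chords and the covering argument behind the inradius bound are adapted from Irie's work in the Euclidean and Riemannian cases \cite{I1,I2}. To these we add Struwe's monotonicity argument \cite{St}, and the argument of Agrachev and Sarychev \cite{ASa} deducing the Goh condition from finite index. The observation that allows arbitrary step is that the whole momentum of a chord is controlled by its total impulse, and that this impulse is the derivative of a monotone function of the table.

Theorem \ref{thm:C} is classical when $\xi=TM$ \cite{HV,V,AS,SW}. Lerario and Mondino \cite{LM} found closed geodesics for contact sub-Riemannian metrics by Lagrangian methods, which require convexity. Closed orbits on other classes of non-compact hypersurfaces were obtained in \cite{BPV,SZ}. Our compactness argument localises the dilation identity used by Le Donne and Paddeu \cite{LP} in Carnot groups. For contact $3$-manifolds, geodesics of high momentum are described in \cite{CHT}.

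Section \ref{sec:momenta} sets up the equations for the momenta. In Section \ref{sec:minimax} we solve an approximating billiard problem, and in Section \ref{sec:limit} we pass to the limit and prove Theorems \ref{thm:A} and \ref{thm:B}. Section \ref{sec:Floer} proves Theorem \ref{thm:C}. Section \ref{sec:examples} contains examples and the questions that we leave open.

\section{Momenta and their limits}\label{sec:momenta}

Fix a complement $\nu$ of $\xi$, and inner products on both bundles. Let $(X_i)$ and $(Z_j)$ be local orthonormal frames of $\xi$ and $\nu$. A covector $\lambda$ has coordinates $P_i=\lambda(X_i)$ and $a_j=\lambda(Z_j)$. Given a Hamiltonian $E(q,P,a)$, set $u=\partial_PE$ and $w=\partial_aE$. Its orbits are characterised by
\begin{equation}\label{eq:Ham}
\dot\gamma=u^iX_i+w^jZ_j,\qquad
\frac{d}{dt}\lambda(Y)=\lambda\big(u^i[X_i,Y]+w^j[Z_j,Y]\big)-\partial_qE(Y),
\end{equation}
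where $Y$ is any vector field, repeated indices are summed, and $\partial_q$ is taken at fixed $(P,a)$.

A singular lift is a Lipschitz curve in $\Ann(\xi)$ solving \eqref{eq:Ham} with $w=0$, $\partial_qE=0$ and some bounded measurable $u$. This equation is linear in $\lambda$, so a singular lift vanishes either identically or nowhere. It is constant if $\gamma$ is constant. If the flow of $Y$ preserves $\xi$, then $\lambda(Y)$ is constant along it.

\begin{lemma}\label{lem:limit}
Let $\lambda_k$ be solutions of \eqref{eq:Ham} over a compact subset of $M$, defined on intervals of bounded length. Suppose that $P$, $u$, $w$ and $\partial_qE$ are uniformly bounded along them. Then:
\begin{enumerate}
\item $\max(1+|\lambda_k|)\le C\min(1+|\lambda_k|)$.
\item If $|\lambda_k|\le N_k\to\infty$, the curves $\lambda_k/N_k$ are uniformly Lipschitz. If moreover $w_k\to0$, a subsequence converges uniformly to a singular lift.
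\end{enumerate}
\end{lemma}
\begin{proof}
Equation \eqref{eq:Ham} gives $|\dot\lambda_k|\le C(1+|\lambda_k|)$, which implies (1) and the Lipschitz bound. Along a subsequence, $\lambda_k/N_k$ converges uniformly and $u_k$ converges weakly. The limit lies in $\Ann(\xi)$ because $P$ is bounded. After division by $N_k$ the equation passes to the limit, since it is linear in $u$.
\end{proof}

\section{An approximating billiard problem}\label{sec:minimax}

\subsection{The Lagrangians}

Choose $s_0>0$ so small that $U_s$ is a table for $|s|\le3s_0$, and let $I=[-s_0,s_0]$. Fix coordinate balls $B\Subset B'\Subset\operatorname{int}U_{-s_0}$. We split velocities as $u+w\in\xi\oplus\nu$. There is $c_0\in(0,1)$ such that
\[ \frac12\int_0^1\big(f(u)^2+|w|^2\big)\,dt\ge3c_0 \]
for every path in $\overline{B'}$ that starts in $\overline B$ and meets $\partial B'$. Set $\kappa=c_0/4$.

We first smooth $H$ near $\Ann(\xi)$. A regularised maximum of $H$ and $\kappa/4+\delta|P|^2$, with $\delta$ small, is a smooth function $K$ on $\xi^*$ with positive definite fibrewise Hessian. It satisfies $K=H$ where $H\ge\kappa$, and $H\le K\le\kappa$ elsewhere. For $\eps\in(0,1]$, consider the Legendre dual functions
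\[ K_\eps=K(P)+\frac{\eps^2}{2}|a|^2,\qquad L_\eps=K^*(u)+\frac{1}{2\eps^2}|w|^2. \]
We have
\begin{equation}\label{eq:L}
\tfrac12f^2-\kappa\le K^*\le\tfrac12f^2,\qquad |L_\eps-K_\eps|\le2\kappa,
\end{equation}
the latter at points related by the Legendre transform. Indeed, $K^*(\partial_PK)$ equals $K$ where $H\ge\kappa$. It increases along rays, so elsewhere it lies in $[-\kappa,\kappa]$.

\begin{definition}
An \textbf{$\eps$-trajectory} in $U_s$ is a curve $\gamma:[0,1]\to U_s$ with a lift $\lambda$ such that:
\begin{itemize}
\item $\lambda$ follows the flow of $K_\eps$ at a fixed energy $e$, except at no more than $n+1$ times, where $G(\gamma)=s$ and \eqref{eq:jump} holds.
\item On each compact interval free of these times, the Morse index of $\int L_\eps$ with fixed endpoints is at most $n+1$.
\end{itemize}
It is an \textbf{$\eps$-loop} if it is $1$-periodic, and an \textbf{$\eps$-chord} if $\lambda(0^-)=0=\lambda(1^+)$.
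\end{definition}

The rest of this Section proves the following.

\begin{proposition}\label{prop:approx}
There are a constant $C$ and measurable functions $J_\eps:I\to[0,\infty]$ with $\int_IJ_\eps\le C$ for all $\eps\in(0,1]$, and with the following property. If $J_\eps(s)<\infty$, then $U_s$ contains an $\eps$-chord with total impulse at most $J_\eps(s)$ and
\begin{equation}\label{eq:action}
c_0\le\int_0^1L_\eps(\dot\gamma)\,dt\le2(n+1)^2r(U_s)^2.
\end{equation}
The same holds for $\eps$-loops.
\end{proposition}

\subsection{A minimax value}

Fix $\eps$. Embed $U_{3s_0}$ in its double $\widehat M$. Extend $G$ from $U_{2s_0}$ to $\widehat M$ so that $G>2s_0$ outside $U_{2s_0}$. Extend $L_\eps$ from $U_{2s_0}$ by interpolating with a Riemannian kinetic energy. For large integers $\beta$ and for $s\in I$, set
\[ V=e^{\beta(G-s)},\qquad A_s(\gamma)=\int_0^1\big(L_\eps(\dot\gamma)-V(\gamma)\big)\,dt. \]
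We consider $A_s$ either on paths with free endpoints or on loops. The two cases are treated together. The key identity is
\begin{equation}\label{eq:ds}
\partial_sA_s(\gamma)=\int_0^1\beta V(\gamma)\,dt>0.
\end{equation}

The Lagrangian is convex with quadratic growth, so the reduction to broken extremals applies \cite[Chapter 4]{Ma}. Namely, given $\beta$ and a bound on the action, we subdivide $[0,1]$ finely and join consecutive points by their unique minimisers. Below the bound, $A_s$ becomes a smooth function with compact sublevels on a finite-dimensional manifold. It depends smoothly on $s$ and has the same critical points and Morse indices. Replacing a path by the broken extremal through its sample points is $C^0$-continuous and does not increase $A_s$. We work in this model, with the bound $C+2$, where $C:=2(n+1)^2r(U_{s_0})^2+1$.

By the theorems of Sard and Fubini, there is a sequence of functions $h$, independent of $s$ and tending to $0$ in $C^2$, such that $F_s:=A_s+h$ is Morse for almost every $s$. For instance, we can use generic linear functions for an embedding of the model.

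Constant paths have $A_s\le0$. For large $\beta$, those in $\partial U_{2s_0}$ have $A_s\le-2$. The fundamental class of $(U_{2s_0},\partial U_{2s_0})$ therefore defines an element of
\[ H_n\big(\{F_s\le b\},\{F_s\le-1\}\big),\qquad b\ge c_0. \]
Let $c(s)=c_{\beta,h}(s)$ be the infimum of the levels $b$ at which this element vanishes. By \eqref{eq:ds}, $c$ is non-decreasing.

\begin{lemma}\label{lem:bounds}
For large $\beta$ and small $h$, the element does not vanish at the level $c_0$. Moreover,
\[ \limsup_{\beta\to\infty}\ \limsup_{h\to0}\ c_{\beta,h}(s)\le2(n+1)^2r(U_s)^2. \]
\end{lemma}
\begin{proof}
We define a map $\{F_s\le c_0\}\to\overline B/\partial B$. It sends $\gamma$ to $\gamma(0)$ if $\gamma(0)\in B$ and $\gamma\subset B'$, and to the base point otherwise. On $\overline{B'}$ the potential $V$ tends uniformly to $0$. By \eqref{eq:L}, a path in $\overline{B'}$ that starts in $\overline B$ and meets $\partial B'$ then has $F_s>2c_0$, so the map is continuous. All paths in $\overline{B'}$ have $F_s>-1$, so $\{F_s\le-1\}$ goes to the base point. The map has degree one on our class, which proves the first claim.

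Fix $\delta>0$ and write $r=r(U_s)$. Choose $s'>s$ so close to $s$ that every point of $U_{s'}$ is joined to $\{G>s'\}$ by a smooth horizontal path in $\operatorname{int}U_{2s_0}$ of symmetrised length less than $r+\delta$. The control of such a path works for nearby starting points too. After refining, we obtain a finite open cover $(O_i)$ of $U_{s'}$ of multiplicity at most $n+1$, with a smooth family $\sigma_i(x,\cdot)$ of such paths for $x\in O_i$. Choose continuous functions $\rho_i:U_{s'}\to[0,1]$, supported in $O_i$, with $\max_i\rho_i=1$.

For $(x,\tau)\in U_{s'}\times[0,1]$, let $\Gamma(x,\tau)$ be the loop that, for each $i$ in turn, follows $\sigma_i(x,\cdot)$ up to time $\tau\rho_i(x)$ and retraces it. Its length is at most $2(n+1)(r+\delta)$. Reparametrise it proportionally to $\int(f(\dot\Gamma)+\delta)\,dt$. The result is a $C^0$-continuous family with speed at most $v:=2(n+1)(r+\delta)+\delta$, and \eqref{eq:L} gives $A_s\circ\Gamma\le v^2/2$.

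If $\tau=1$ or $x\in\partial U_{s'}$, the loop meets $\{G\ge s'\}$. It thus spends a definite time in $\{G\ge(s+s')/2\}$, and has $A_s\le-2$ for large $\beta$. The constant paths in $U_{2s_0}\setminus U_{s'}$ satisfy the same inequality. Since $\Gamma(x,0)$ is constant, the chain $\Gamma$ bounds our relative cycle. We conclude by letting $\delta\to0$.
\end{proof}

\subsection{Monotonicity}

Suppose that $F_s$ is Morse and that $c$ is differentiable at $s$. For $s'$ near $s$, a class of degree $n$ dies at the level $c(s')$. Hence $c(s')$ is the value of $F_{s'}$ at a critical point of index $n+1$. These points form finitely many smooth branches, and one branch realises $c(s')$ along a sequence $s'\to s$. On that branch we have $F_s=c(s)$ and, by \eqref{eq:ds},
\[ \int_0^1\beta V\,dt=c'(s). \]

Lemma \ref{lem:bounds} and monotonicity give $\int_Ic'\le c(s_0)\le C$ for large $\beta$ and small $h$. Define
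\[ J_\eps(s):=\liminf_{\beta\to\infty}\ \liminf_{h\to0}\ c_{\beta,h}'(s), \]
setting $J_\eps=\infty$ on the null set where one of the countably many $F_s$ is not Morse or one of the $c_{\beta,h}$ is not differentiable. Fatou's lemma gives $\int_IJ_\eps\le C$.

Suppose that $J_\eps(s)<\infty$, and let $h\to0$ for fixed $\beta$. Along a sequence $\beta\to\infty$, we obtain critical points $\gamma_\beta$ of $A_s$ of index at most $n+1$. Their critical values satisfy the bounds in \eqref{eq:action} in the limit. The measures $\mu_\beta:=\beta V(\gamma_\beta)\,dt$ have mass at most $J_\eps(s)+o(1)$.

\subsection{Hard walls}

We finish the proof of Proposition \ref{prop:approx} by letting $\beta\to\infty$, with $\eps$ still fixed.

The mass bound gives $\int V\to0$, so $\int L_\eps$ is bounded. By quadratic growth, the conserved energy $K_\eps+V$ is bounded too. It follows that the momenta $\lambda_\beta$ are bounded and that $G(\gamma_\beta)\le s+O(1/\beta)$. The curve $\lambda_\beta$ solves Hamilton's equations for $K_\eps$ with the additional force $-dG\,\mu_\beta$. In the case of paths, it vanishes at both ends.

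Along a subsequence, $\gamma_\beta$ converges uniformly to a curve $\gamma$ in $U_s$, and $\mu_\beta$ converges weakly to a measure $\mu$ supported in $\{G(\gamma)=s\}$. The curves $\lambda_\beta$ have bounded variation, so we may also assume that they converge pointwise. The limit $\lambda$ solves the same equations with force $-dG\,\mu$. Since $V\to0$ in $L^1$, the function $K_\eps(\lambda)$ is constant almost everywhere. The bounds \eqref{eq:action} pass to the limit.

In a chart, the potential contributes
\begin{equation}\label{eq:Hess}
-\int\big(\beta\,dG(\zeta)^2+D^2G(\zeta,\zeta)\big)\,d\mu_\beta
\end{equation}
to the second variation along a field $\zeta$. The other terms are bounded in terms of $\|\zeta\|_{H^1}$. Given $t\in\operatorname{supp}\mu$, choose $\zeta$ supported near $t$ with $dG(\zeta(t))\ne0$. This is allowed at the ends of a path, since they are free. Then \eqref{eq:Hess} tends to $-\infty$. Using fields with disjoint supports, we see that $\operatorname{supp}\mu$ has at most $n+1$ points. At each of them \eqref{eq:jump} holds, with $m$ the mass of the atom.

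On a compact interval disjoint from $\operatorname{supp}\mu$, we have $\gamma_\beta\to\gamma$ in $C^1$, and \eqref{eq:Hess} is non-positive up to $o(1)$. So $\int L_\eps$ has index at most $n+1$ there. This proves Proposition \ref{prop:approx}. \qed

\section{The sub-Finsler limit}\label{sec:limit}

By \eqref{eq:L} and \eqref{eq:action}, the trajectories of Proposition \ref{prop:approx} have energy $e\ge2\kappa$, and $e$ is bounded above independently of $\eps$ and $s$. Along them, $P$, $u$ and $\partial_qK_\eps$ are uniformly bounded and $w=\eps^2a=O(\eps)$. Hence Lemma \ref{lem:limit} applies between contacts.

\subsection{The Goh condition}

\begin{lemma}\label{lem:Goh}
Let $\lambda_k$ be the lifts of such trajectories with $\eps_k\to0$, restricted to a fixed interval of positive length without contacts. Suppose that $N_k\to\infty$ and that $\lambda_k/N_k$ converges uniformly to $\hat\lambda$. Then $\hat\lambda$ annihilates $\xi^2$.
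\end{lemma}
\begin{proof}
We know that $\hat\lambda$ annihilates $\xi$. Suppose that $\hat\lambda([X_1,X_2])\ne0$ at an interior time, which we call $0$. We work in a chart, over a short interval $[0,\tau]$. We vary $u$ in a direction $v$ with $\|v\|_{L^2}=1$, and keep $w$ fixed. Writing $Y=u^iX_i+w^jZ_j$, the variation of the curve solves
\[ \dot\zeta=DY(\zeta)+v^iX_i,\qquad\zeta(0)=0. \]
On the subspace $\{\zeta(\tau)=0\}$, which has codimension at most $n$, the Lagrange multiplier rule gives the second variation as
\[ Q(v)=O(1)-\int_0^\tau\lambda_k\big(2v^iDX_i(\zeta)+D^2Y(\zeta,\zeta)\big)\,dt. \]
The first term is the Hessian of $K^*$. The term $|w|^2/2\eps^2$ does not contribute, because $w$ is fixed in an orthonormal frame. All constants are thus independent of $k$.

Let $\bar v(t)=\int_0^tv$. Then $\zeta=O(\tau^{1/2})$ and $\zeta=\bar v^jX_j(\gamma_k(0))+O(\tau^{3/2})$. Take $v$ of mean zero, with only the components $v^1$ and $v^2$. The expression $\int\bar v^jv^i$ is then antisymmetric in $i$ and $j$, so
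\[ Q(v)=-\lambda_k(0)([X_1,X_2])\int_0^\tau(\bar v^1v^2-\bar v^2v^1)\,dt+O(1+N_k\tau^2). \]
Let $v^1+iv^2$ range over the complex span of $e^{\pm2\pi ilt/\tau}$, $1\le l\le n+1$. For the appropriate choice of sign we get $Q\le-cN_k\tau+O(1+N_k\tau^2)$, with $c>0$. Fix $\tau$ small and take $k$ large. Then $Q$ is negative definite on a space of dimension at least $(2n+2)-n>n+1$, which is a contradiction.
\end{proof}

\subsection{Existence of periodic trajectories}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Choose $\eps_k\to0$ and $s_k\to0$ with $J_{\eps_k}(s_k)<\infty$. Let $(\gamma_k,\lambda_k)$ be given by Proposition \ref{prop:approx}, using chords for (1) and loops for (3). Along a subsequence, $\gamma_k$ converges uniformly to a horizontal curve $\gamma$ in $U$, the energies converge to some $e\ge2\kappa$, and the contact times converge. Set $N_k=\sup|\lambda_k|$. Each impulse is $O(N_k)$. If several contact times have the same limit, we add their impulses. No cancellation can occur, because all the jumps are negative multiples of covectors converging to the same $dG$.

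\emph{Bounded momentum.} If $N_k$ is bounded, we may assume that the impulses converge, and that $\lambda_k$ converges away from the limit contact times. The limit follows the flow of $K$ at energy $e>\kappa$, where $K=H$. Its jumps have the form \eqref{eq:jump}, once we discard those that vanish. In the case of chords, the jumps at $0$ and $1$ do not vanish, since $e>0$. On this energy level we have $f(\dot\gamma)^2/2=e$, and the actions converge to $e$. The inradius of $U_s$ is continuous in $s$, so \eqref{eq:action} bounds the length $\sqrt{2e}$ by $2(n+1)r(U)$. Rescaling to the level $\{H=1/2\}$ gives the required chord or loop. Doubling a chord with at most $n+1$ contacts gives at most $2n$ reflections.

\emph{Unbounded momentum.} Suppose instead that $N_k\to\infty$. By Lemmas \ref{lem:limit} and \ref{lem:Goh}, a subsequence of $\lambda_k/N_k$ converges, between the limit contact times, to singular lifts $\hat\lambda$ annihilating $\xi^2$. At those times $\hat\lambda$ jumps by $-\hat m\,dG$ with $\hat m\ge0$.

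In the situation of (3) we have $\xi^2=TM$. So $\hat\lambda$ vanishes between the contacts, and every $\hat m$ is zero. Then all the impulses are $o(N_k)$, and $\lambda_k/N_k\to0$ uniformly. This contradicts the definition of $N_k$ and proves (3).

In the situation of (1), $\lambda_k$ starts from zero. Applying Lemma \ref{lem:limit}(1) to the successive arcs gives
\begin{equation}\label{eq:impulse}
N_k\le C\big(1+\text{total impulse of }\lambda_k\big).
\end{equation}
Hence some $\hat m$ is positive. Let $t_0$ be the first time at which this happens, so that $\hat\lambda(t_0^-)=0$ and $\hat\lambda(t_0^+)\ne0$. Since $\hat\lambda(1^+)=0$, there is a first time $t_1>t_0$ with $\hat\lambda(t_1^+)=0$. The lift is nowhere zero on $(t_0,t_1)$. If $\gamma$ were constant on $[t_0,t_1]$, then $\hat\lambda$ would change only by negative multiples of a single covector, and it could not return to zero. So $\gamma|_{[t_0,t_1]}$ is a singular chord. This contradicts the hypothesis and proves (1).

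For (2), consider a singular chord. Its initial momentum is a non-zero multiple of $dG$ annihilating $\xi^2$, which is impossible in case (a). One of its arcs is non-constant, which is impossible in case (b). Its jumps lie in $\Ann(\xi)$, so they occur at singular points. If $Y$ is as in (c), then $\lambda(Y)$ is constant on arcs and strictly decreases at each jump. It cannot both start and end at zero.
\end{proof}

\subsection{Almost every table}

We first show that reflections at singular points are exceptional.

\begin{proposition}\label{prop:generic}
For almost every small $\varphi\in\Phi$, no normal chord of $\{G+\varphi\le0\}$ with at most $n+1$ contacts has a contact at a singular point.
\end{proposition}
\begin{proof}
Write $G_\varphi=G+\varphi$. A chord is described by finitely many variables: its contact points $y_i$, its impulses $m_i$, the momenta $\lambda_i^\pm$ and the durations of the arcs. Together with $\varphi$, they satisfy a system of smooth equations. Fix the number of contacts, a non-empty set $\Sigma$ of indices, and $k\ge1$. Let $\mathcal Z$ be the set of solutions for which
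\begin{itemize}
\item the $y_i$ with $i\in\Sigma$ are equal to a single point $y$, and the others differ from $y$;
\item $dG_\varphi$ annihilates $\xi^k_y$ but not $\xi^{k+1}_y$.
\end{itemize}
As $\xi$ is bracket-generating, it suffices to prove that each $\mathcal Z$ projects to a null subset of $\Phi$.

For $z\in\mathcal Z$, let $T_z\mathcal Z$ be the common kernel of the differentials of the smooth germs vanishing on $\mathcal Z$. If it has dimension $d$, then near $z$ the set $\mathcal Z$ lies in a $d$-dimensional submanifold. The tangent space of this submanifold is $T_{z'}\mathcal Z$ at every nearby $z'\in\mathcal Z$ with $\dim T_{z'}\mathcal Z=d$. We apply Sard's theorem to countably many such submanifolds. It then suffices to show that $T_z\mathcal Z\to\Phi$ is never onto.

Suppose that it is onto. Choose a section $X$ of $\xi$, and a bracket $Y$ of at most $k$ sections, with $[X,Y]G_\varphi(y)\ne0$. Choose $\psi_1,\psi_2\in\Phi$ with the same $1$-jets at $y$ as $XG_\varphi$ and $YG_\varphi$, and with zero $1$-jets at the other contact points. Both functions vanish at every contact point. Lift them to vectors $\delta_1,\delta_2\in T_z\mathcal Z$, which solve the linearised equations. In particular, $dG_\varphi(\delta_ly_i)=0$ for all $l$ and $i$.

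The symplectic product of $\delta_1\lambda$ and $\delta_2\lambda$ is preserved along each arc. It vanishes before the first contact and after the last one, where $\lambda$ lies in the zero section. Linearising $\lambda_i^+=\lambda_i^--m_i\,dG_\varphi(y_i)$ shows that its jump at $y_i$ is, up to a common sign,
\[ m_i\big(d\psi_1(\delta_2y_i)-d\psi_2(\delta_1y_i)\big). \]
Indeed, the Hessian of $G_\varphi$ cancels by symmetry, and the terms containing $\delta_lm_i$ vanish. Only the indices in $\Sigma$ contribute, and their impulses are positive. Therefore $d\psi_1(\delta_2y)=d\psi_2(\delta_1y)$.

The functions $YG_\varphi(y)$ and $XG_\varphi(y)$ vanish on $\mathcal Z$. Differentiating them along $\delta_1$ and $\delta_2$, respectively, gives
\[ YXG_\varphi(y)+d\psi_2(\delta_1y)=0,\qquad XYG_\varphi(y)+d\psi_1(\delta_2y)=0. \]
Hence $[X,Y]G_\varphi(y)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
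By Fatou's lemma, $\liminf_kJ_{1/k}(s)$ is finite for almost every $s\in I$. For such $s$, Proposition \ref{prop:approx} provides $\eps_k$-chords in $U_s$ with $\eps_k\to0$ and bounded total impulse. Their momenta are bounded by \eqref{eq:impulse}. The bounded case of the proof of Theorem \ref{thm:A} then gives a normal chord in $U_s$ with the required bounds.

Apply this to each $G+\varphi$. The set of $\varphi$ whose table contains such a chord is the projection of a Borel set in a finite-dimensional manifold, so it is Lebesgue measurable. Since $\Phi$ contains the constants, Fubini's theorem shows that this set has full measure near $0$. Proposition \ref{prop:generic} concludes the proof.
\end{proof}

\section{Floer homology of $\xi$-Hamiltonians}\label{sec:Floer}

In this Section, $M$ is closed and $H$ is a homogeneous $\xi$-Hamiltonian. We fix the class $\alpha$ and mostly omit it from the notation. On $S$, the period of a closed orbit equals its action, and we use the word period for the action of any closed characteristic.

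\subsection{Compact domains}

Call $W\subset T^*M$ \textbf{admissible} if it is a compact neighbourhood of the zero section whose boundary is smooth and transverse to the radial vector field. We use the following standard properties of its filtered symplectic homology $\SH^{<T}(W)$; see \cite{V,AS,SW,W}.
\begin{itemize}
\item[(S1)] There are functorial maps $\SH^{<T}(W)\to\SH^{<T'}(W')$ whenever $W'/T'\subset W/T$.
\item[(S2)] Such a map is an isomorphism if the two pairs are joined by a smooth monotone family $(T_t,W_t)$ in which $T_t$ is never a period of $\partial W_t$.
\item[(S3)] The direct limit as $T\to\infty$, which by (S1) does not depend on $W$, is isomorphic to $H_*(\Lambda_\alpha M)$. For the unit codisc bundle $D_g$ of any Riemannian metric, this isomorphism is the limit of isomorphisms $\SH^{<T}(D_g)\cong H_*(\Lambda_g^{<T})$, compatible in $T$. Here $\Lambda_g^{<T}\subset\Lambda_\alpha M$ consists of the loops with $\int|\dot\gamma|_g^2<T^2$.
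\end{itemize}
For non-zero $\sigma\in H_*(\Lambda_\alpha M)$, let $c(\sigma,W)$ be the infimum of the $T$ such that $\sigma$ comes from $\SH^{<T}(W)$. By (S2), this number is zero or a period of $\partial W$. By (S3), it is zero only if $\sigma$ comes from the constant loops.

\begin{definition}
The \textbf{filtered Floer homology} and the \textbf{spectral numbers} of $H$ are
\[ \FH^{<T}(H):=\varprojlim_W\SH^{<T}(W),\qquad c(\sigma,H):=\sup_Wc(\sigma,W), \]
where $W$ ranges over the admissible domains contained in $\{H\le1/2\}$.
\end{definition}

We compute them using a particular family. Let $\rho(x,y)$ be smooth on the closed first quadrant minus the origin, homogeneous of degree one, and non-decreasing in both variables. We require that $\rho=x$ for $y\le x/2$ and that $\rho=y$ for $x\le y/2$. Set
\[ H_\eps:=\rho\big(H,\eps^2|a|^2/2\big),\qquad W_\eps:=\{H_\eps\le1/2\}. \]
For $\eps>0$ these domains are admissible. They increase as $\eps\to0$ and form a cofinal family. On any compact set, $\partial W_\eps$ agrees with $S$ for small $\eps$. Note also that $H_0=H$.

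\subsection{The total homology}

Let $g_\eps$ be the Riemannian metric $|u|^2+\eps^{-2}|w|^2$, with $\eps\in(0,1]$. The following is a quantitative form of the known fact that loops can be made horizontal in families; compare \cite{LM}.

\begin{lemma}\label{lem:retract}
For each $T$ there are $T'\ge T$ and a continuous map $R$ from $\Lambda_{g_1}^{<T}$ to the horizontal loops in $\Lambda_{g_1}^{<T'}$ with the following property. For every $\eps$, the restriction of $R$ to $\Lambda_{g_\eps}^{<T}$ is homotopic to the inclusion within $\Lambda_{g_\eps}^{<T'}$.
\end{lemma}
\begin{proof}
Choose finitely many vector fields spanning $\xi$. By the proof of the Chow--Rashevskii theorem, each point admits a control at which its endpoint map is a submersion. The same control works for nearby points. Concatenate finitely many such controls, each followed by its reversal. This gives a control that brings every point back to itself, and at which all the endpoint maps are submersions. The implicit function theorem now yields horizontal paths $\omega(x,y)$ from $x$ to $y$, depending continuously on $(x,y)$ in a compact neighbourhood of the diagonal. The loops $\omega(x,x)$ contract along themselves.

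Take a uniform subdivision $(t_i)$, depending only on $T$, such that any two points of $\gamma([t_i,t_{i+1}])$ are joined by $\omega$ whenever $\gamma\in\Lambda_{g_1}^{<T}$. First reparametrise $\gamma$ so that it rests during the second half of each subinterval. Then grow the loop $\omega(\gamma(t_{i+1}),\gamma(t_{i+1}))$ during that rest. Finally, let $t$ decrease from $t_{i+1}$ to $t_i$, and use $\gamma|_{[t_i,t]}$ on the first half and $\omega(\gamma(t),\gamma(t_{i+1}))$ on the second. The final loop $R(\gamma)$ is horizontal. During the homotopy, the $g_\eps$-energy is at most twice that of $\gamma$ plus a constant. This constant is independent of $\eps$, because the added pieces are horizontal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(1)]
We claim that the following hold with levels independent of $\eps$.
\begin{itemize}
\item[(i)] Each $\sigma\in H_*(\Lambda_\alpha M)$ comes from $\SH^{<T}(W_\eps)$ for some $T$.
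\item[(ii)] For each $T$ there is $T'$ such that the kernel of $\SH^{<T}(W_\eps)\to H_*(\Lambda_\alpha M)$ dies in $\SH^{<T'}(W_\eps)$.
\end{itemize}
We have $C^{-1}D_{g_\eps}\subset W_\eps\subset CD_{g_\eps}$, with $C$ independent of $\eps$. By (S1) and (S3), it suffices to prove the claims for $H_*(\Lambda_{g_\eps}^{<T})$.

For (i), apply $R$ to a cycle representing $\sigma$. For (ii), recall that approximation by broken geodesics shows that $H_*(\Lambda_{g_1}^{<T})\to H_*(\Lambda_{g_1}^{<T+1})$ has finite rank. So, for $\eps=1$, the kernel dies at some level $T_1$. Apply Lemma \ref{lem:retract} at the level $T_1$. It shows that $H_*(\Lambda_{g_\eps}^{<T})\to H_*(\Lambda_{g_\eps}^{<T'})$ factors through $H_*(\Lambda_{g_1}^{<T_1})$, which proves (ii).

Claim (i) says that $c(\sigma,H)$ is finite. Claim (ii) implies that $\varinjlim_T\FH^{<T}(H)\to H_*(\Lambda_\alpha M)$ is injective. Given $\sigma$, take $T$ as in (i). By (ii), all preimages of $\sigma$ in $\SH^{<T}(W_\eps)$ have the same image in $\SH^{<T'}(W_\eps)$. These images are therefore compatible as $\eps$ varies, and they define a preimage of $\sigma$ in $\FH^{<T'}(H)$.
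\end{proof}

\subsection{Compactness}

The next estimate shows that capping $S$ creates no short orbits. It uses neither convexity nor the index.

\begin{proposition}\label{prop:compact}
Assume the hypothesis of Theorem \ref{thm:C}(2). For each $T$ there is a compact subset of $T^*M$ that contains, for every $\eps\in[0,1]$, all closed orbits of $\{H_\eps=1/2\}$ in $\alpha$ of period at most $T$.
\end{proposition}
\begin{proof}
Since $\rho(x,y)\ge\max(x,y)$, the quantities $P$ and $\eps|a|$ are uniformly bounded on these levels. So are $u$ and $\partial_qH_\eps$, and
\[ |w|\le C\eps^2|a|\le C/|a|. \]
By Euler's identity, $u\cdot P$ and $w\cdot a$ are non-negative and their sum is $2H_\eps=1$.

Suppose that $N:=\max|\lambda|$ tends to infinity along a sequence of such orbits. Lemma \ref{lem:limit} shows that $|a|$ is comparable to $N$ along each orbit, so that $w=O(1/N)$. It also shows that a subsequence of $\lambda/N$ converges to a non-zero periodic singular lift of a possibly constant loop in $\alpha$. This settles the second case of the hypothesis. We now assume that $\xi$ is fat.

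We first show that $\gamma$ stays within distance $O(1/N)$ of $\gamma(0)$, for a fixed Riemannian metric. Taking $Y=X_l$ in \eqref{eq:Ham} gives
\[ \dot P=\Omega u+O(1),\qquad\Omega_{li}:=a([X_i,X_l]), \]
where we regard $a$ as an element of $\Ann(\xi)$. Fatness gives $\Omega^{-1}=O(1/N)$. Since $\dot a=O(N)$, the time derivative of $\Omega^{-1}$ is $O(1/N)$ as well. In a chart we thus have
\[ \dot\gamma=(\Omega^{-1}\dot P)^iX_i+O(1/N). \]
Integrating by parts gives $\gamma(t)-\gamma(0)=O(1/N)$ for as long as $\gamma$ remains in the chart, and hence during the whole period.

Next choose coordinates $q=(x,z)$ centred at $\gamma(0)$, with the $x$-axes tangent to $\xi$ and the $z$-axes tangent to $\nu$ at that point. Equation \eqref{eq:Ham} holds for any frame of $\xi$, and we now use
\[ X_i=\partial_{x_i}+A_i\cdot\partial_z,\qquad A_i(0)=0. \]
Replacing $z$ by $z$ minus a suitable bilinear expression in $(x,z)$ removes the terms of $A_i$ that are linear in $z$. So we may assume that $A_i$ is linear in $x$ up to $O(|q|^2)$. These choices can be made with uniform bounds, since $M$ is compact. The dilation field $Y=x\cdot\partial_x+2z\cdot\partial_z$ then satisfies
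\[ [X_i,Y]=X_i+O(|q|^2),\qquad[Z_j,Y]=2Z_j+O(|q|),\qquad Y=O(|q|). \]
Along the orbit we have $|q|=O(1/N)$, $|\lambda|\le N$ and $|w|=O(1/N)$. Equation \eqref{eq:Ham} therefore gives
\[ \frac d{dt}\lambda(Y)=u\cdot P+2\,w\cdot a+O(1/N)\ge1-O(1/N). \]
For large $N$, the function $\lambda(Y)$ is strictly increasing along a closed orbit, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(2) and (3)]
Fix $T$. For small $\eps$, the hypersurfaces $\partial W_\eps$ and $S$ agree near the compact set of Proposition \ref{prop:compact}. They thus have the same closed orbits in $\alpha$ of period at most $T$. In particular, the periods of $S$ form a closed set, bounded away from zero. If $T$ is not a period, (S2) shows that the inverse system $\SH^{<T}(W_\eps)$ is eventually constant. Hence $\FH^{<T}(H)\cong\SH^{<T}(W_\eps)$ for small $\eps$.

If $c(\sigma,H)>0$, then for small $\eps$ the numbers $c(\sigma,W_\eps)$ are periods of $\partial W_\eps$, and they are bounded by (1). They are therefore periods of $S$, and so is their limit. This proves (2).

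For (3), it suffices to find classes that do not come from the constant loops. If $\alpha$ is non-trivial, we take the class of a point. Suppose that $M$ is simply connected. Since $H_n(M)\ne0$, the based loop space has non-zero homology in some least degree $j>0$. In the Serre spectral sequence of the evaluation map $\Lambda M\to M$, this group can only be hit by differentials from the base. These vanish, because the constant loops form a section. We obtain a non-zero class in the kernel of $H_j(\Lambda M)\to H_j(M)$, as required.
\end{proof}

\begin{remark}
In the situation of (2), suppose that the orbits of period less than $T$ are non-degenerate. The usual description of symplectic homology then presents $\FH^{<T}(H)$ as the homology of a finite complex. It has two generators for each of these orbits and, if $\alpha$ is trivial, one for each critical point of a Morse function on $M$. \hfill$\triangle$
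\end{remark}

\section{Examples and questions}\label{sec:examples}

\subsection{Carnot groups}

We call a table in a Carnot group \textbf{star-shaped} if the generator of the dilations points strictly outwards along its boundary.

\begin{corollary}
Let $U$ be a table in a reversible sub-Finsler Carnot group with homogeneous dimension $Q$ and unit ball $B_1$. Suppose that the step is two or that $U$ is star-shaped. Then $U$ has a periodic normal trajectory with at most $2n$ reflections and length at most
\[ 4(n+1)\big(\operatorname{vol}U/\operatorname{vol}B_1\big)^{1/Q}. \]
\end{corollary}
\begin{proof}
Dilations preserve $\xi$, so Theorem \ref{thm:A} applies. The table contains a ball of radius $r(U)$, whose volume is $r(U)^Q\operatorname{vol}B_1$.
\end{proof}

In the three-dimensional Heisenberg group studied in \cite{DP}, Theorem \ref{thm:A}(3) gives, in every bounded smooth domain, a periodic trajectory with at most four reflections and length at most $8r(U)$.

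\subsection{Engel manifolds}

Let $\xi$ be an Engel structure on a closed $4$-manifold. A non-constant curve with a non-zero singular lift is tangent to the characteristic line field, and the lift is transported in $\Ann(\xi^2)$ by the linear holonomy. Suppose that no closed leaf of this line field has holonomy $\pm1$ on $TM/\xi^2$. Then no non-contractible loop has a non-zero periodic singular lift. By Theorem \ref{thm:C}(2), every homogeneous $\xi$-Hamiltonian has a periodic orbit in each non-trivial class.

\subsection{A spectral number that is not a period}

The following is a periodic version of the abnormal minimisers of Montgomery \cite{Mo} and of Liu and Sussmann \cite{LS}. On the torus with coordinates $x\in\RR/2\pi\ZZ$, $y\in\RR/\ell\ZZ$ and $z\in\RR/\ZZ$, consider the step three structure
\[ \xi=\ker(dz-\phi(x)\,dy),\qquad\phi(x)=1-\cos x,\qquad g=dx^2+\big(1+\tfrac12\sin x\big)^2dy^2. \]
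Let $H$ be its Hamiltonian, $\alpha$ the class of the $y$-circle, and $\sigma\in H_0(\Lambda_\alpha M)$ the class of a point.

\begin{proposition}\label{prop:Martinet}
For small $\ell$ we have $c(\sigma,H)=\ell$, but $S$ has no periodic orbit in $\alpha$ of period at most $\ell$.
\end{proposition}
\begin{proof}
The $y$-circles in $\{x=0\}$ are horizontal and have length $\ell$. Consider any horizontal loop in $\alpha$ of length at most $\ell$. It satisfies $\oint dy=\ell$, $\oint\phi\,dy=0$ and $\oint|dy|\le2\ell$, and $x$ varies along it by at most $\ell$. Hence $\phi(x)=O(\ell)$, and $b:=\max|x|$ is $O(\sqrt\ell)$.

Suppose that $b>0$, and let $D$ be the total decrease of $y$ along the loop. The length bound gives $(1-b)(\ell+2D)\le\ell$, so $D\le b\ell$. Since $\oint\phi\,dy=0$ and $\phi\le b^2/2$, we get $\oint\phi\,|dy|\le b^2D\le b^3\ell$. On the part $E$ of the loop where $|x|\ge b/2$, we have $\phi\ge b^2/10$. Thus $\int_E|dy|\le10b\ell<\ell$. It follows that $E$ is not the whole loop, so $x$ varies by at least $b/2$ within $E$. The length is then at least
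\[ b/2+(1-b)(1-10b)\ell, \]
which exceeds $\ell$ when $\ell<1/22$. We conclude that $x\equiv0$.

Along an orbit of $S$ with $x\equiv0$, we would have $p_x\equiv0$ and $p_y^2=1$. But there $\dot p_x=-\partial_xH=p_y^2/2$, so no such orbit exists.

Finally, define $g_\eps$ using the metric $g$ on $\xi$. Then $D_{g_\eps}\subset\{H\le1/2\}$. For any $\delta>0$, each admissible $W\subset\{H\le1/2\}$ lies in $(1+\delta)D_{g_\eps}$ for small $\eps$. By (S3), $c(\sigma,H)$ is therefore the limit of the least $g_\eps$-length in $\alpha$. By the Arzel\`a--Ascoli theorem and lower semicontinuity, this limit is the least horizontal length, which is $\ell$.
\end{proof}

\subsection{What remains open}

\begin{question}
Does every table in a reversible sub-Finsler manifold have a periodic normal trajectory? Our results leave open only tables that contain a singular chord and lie in the exceptional null set of Theorem \ref{thm:B}. \hfill$\triangle$
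\end{question}

\begin{question}
Does every bounded smooth table in the Heisenberg group have infinitely many geometrically distinct periodic trajectories? \hfill$\triangle$
\end{question}

\begin{question}
For which distributions that are not fat does Proposition \ref{prop:compact} hold in the trivial class? \hfill$\triangle$
\end{question}

\end{document}
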